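\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defin}{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\B{\mathbf{B}}
\def\e{\mathbf{e}}
\def\a{\alpha}
\def\l{\lambda}
\def\f{\varphi}
\def\wt{\operatorname{wt}}

\title{Divided difference operators along hooks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend Kiritchenko's construction of polytopes by convex-geometric Demazure operators beyond the class of parapolytopes.
For every word in the simple reflections and every line bundle on the corresponding Bott--Samelson variety, the extended construction gives a true convex polytope.
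This polytope is the Okounkov body of the bundle, and its lattice points give the character of the space of sections.
For nef bundles, the original construction gives the same polytope whenever it is defined.
For regular weights in types $E_6$, $E_7$, $E_8$ and $F_4$, the original construction is undefined for every reduced decomposition of the longest element.
\end{abstract}

\maketitle

\section{Introduction}
The Demazure formula computes a character of a reductive group by applying a sequence of divided differences to one exponential.
Kiritchenko \cite{K} lifted this computation to convex geometry.
Her operators $D_i$ act on {\em parapolytopes}, that is, on polytopes whose sections by certain coordinate subspaces are parallelepipeds.
By \cite[Theorem 3.6]{K}, the operators read off a reduced decomposition of the longest element $w_0$ take a suitable point to a convex chain whose exponential sum is the Weyl character.

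Three issues remain after that theorem.
The chain may be undefined, because an intermediate polytope need not be a parapolytope; Fujita \cite[Example 2.4]{F2} observed this for $SL_4$.
It is asked in \cite[Section 3.3]{K} whether the chain is a true polytope.
Finally, \cite[Conjecture 4.1]{K} predicts that the operators, combined with translations, give the Okounkov body of every line bundle on every Bott--Samelson variety.

The closest earlier result is \cite[Theorem 4.1]{F2}: if the Nakashima--Zelevinsky polytope of a reduced decomposition of $w_0$ is a parapolytope, then Kiritchenko's construction produces it.
Fujita also gives such decompositions in types $A$, $B$, $C$, $D$ and $G_2$.
Nakashima--Zelevinsky polytopes are Okounkov bodies of Schubert varieties by \cite{FN,FO}.
For Bott--Samelson varieties, Okounkov bodies of nef bundles were described for other valuations in \cite{F1} and, under an extra hypothesis, in \cite{HY}.
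Polyhedrality was approached through Mori theory in \cite{SS}.

Here we address all three issues.
We cut a polytope into broken lines, called {\em hooks}, and apply to each of them Kiritchenko's rule for a segment.
We prove that the resulting operators always take a point to a rational convex polytope.
It is the Okounkov body for the valuation in her conjecture, and its lattice points are exactly the valuations of sections (Theorem \ref{t.main}).
The word need not be reduced, the line bundle need not be nef, and the group may be any symmetrizable Kac--Moody group.
In particular, all Demazure characters are obtained from true polytopes, for all reduced decompositions.
The price is that hooks depend on the order in which the coordinates were created.

We then show that, for nef bundles, the new operators agree with the original ones at every step where the latter apply (Theorem \ref{t.compare}).
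So the chain of \cite[Theorem 3.6]{K} is a true polytope, equal to the Okounkov body, whenever it is defined.
The extension cannot be avoided by a good choice of the word: in types $E_6$, $E_7$, $E_8$ and $F_4$, the original construction breaks down for every reduced decomposition of $w_0$ and every regular weight (Theorem \ref{t.EF}).

Several ingredients are borrowed.
Hooks are the trajectories of the piecewise linear Kashiwara operators of \cite{NZ}, and in a parallelepiped they are the symmetric chains of \cite{BTK}.
Enlarging the Dynkin diagram to make a word reduced is a form of the thickening method of \cite{BH,FH}.
Lemma \ref{l.val} extends a comparison of valuations from \cite{FO}.

Section \ref{s.main} contains the construction.
In Section \ref{s.Demazure} we state the main theorem and deduce the results on the original operators.
The main theorem is proved in Section \ref{s.BS}.

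\section{Main construction}\label{s.main}

\subsection{Words and hooks}
Let $G$ be a simply connected complex semisimple group or, more generally, a Kac--Moody group with a symmetrizable Cartan matrix $a_{ij}=\langle\a_j,\a_i^\vee\rangle$.
(The center of a reductive group plays no role below.)
Fix a word $I=(i_N,\ldots,i_1)$ and a vector $m\in\Z^N$.
We number the letters from right to left, in the order in which the operators act.
The words {\em first}, {\em last}, {\em before} and {\em after} refer to this numbering.

We call $i_k$ the {\em color} of the position $k$ and of the coordinate $x_k$ on $\R^N$.
Write $h\prec k$ if $h<k$ and $i_h=i_k$.
Denote by $k^-$ and $k^+$ the previous and the next position of color $i_k$, when they exist.
Let $\e_1,\ldots,\e_N$ be the standard basis, and let $\R^n$ be the span of its first $n$ vectors.
Put
\begin{equation}\label{e.phi}
l_k(x)=\sum_{h\preceq k}m_h-\sum_{h<k,\ i_h\ne i_k}a_{i_ki_h}x_h,\qquad
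\f_k(x)=l_k(x)-2\sum_{h\prec k}x_h-x_k.
\end{equation}
The inequalities $x_k\ge0$, $\f_k\ge0$ are those of the twisted cube of \cite{GK}.

Fix $n$ and a color $i$, and let $k_1<\ldots<k_d$ be the positions of color $i$ that do not exceed $n$.
On $\R^n$ put
$$\sigma=x_{k_1}+\ldots+x_{k_d},\qquad \Phi=\max(\f_{k_1},\ldots,\f_{k_d}).$$
Let a point move with velocity $\e_k$, where $k$ is the smallest position at which this maximum is attained.
Motion along $\e_k$ changes $\f_h$ at the rate $0$, $-1$ or $-2$ for $h\prec k$, $h=k$ or $h\succ k$, respectively.
Hence $k$ can only decrease with time, $\sigma$ grows at the rate $1$, and $\Phi$ drops at the rate $1$.
The motion is reversed by following $-\e_k$, where $k$ is the largest position at which the maximum is attained.

We obtain a flow $F_\tau$, $\tau\in\R$.
Explicitly, $F_\tau$ increases $x_{k_1}+\ldots+x_{k_p}$ by
$$\max(A_p+\tau,B_p)-\max(A_p,B_p),\qquad A_p=\max_{q\le p}\f_{k_q}(x),\quad B_p=\max_{q>p}\f_{k_q}(x),$$
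where $B_d=-\infty$.
Thus $F_\tau(x)$ is continuous and piecewise linear in $(x,\tau,m)$ with integer coefficients.

\begin{defin}
An {\em $i$-hook} in $\R^n$ is a trajectory of this flow, parameterized by $\sigma$.
If $d=0$, then the $i$-hooks are points, and $\sigma=0$.
\end{defin}

Hooks can be built one coordinate at a time.

\begin{lemma}\label{l.rect}
Suppose that $i=i_n$ and that $n^-$ exists.
Let $\gamma$ be an $i$-hook in $\R^{n-1}$, let $\gamma(\nu)$ be its point where $\Phi=0$, and let $l$ be the value of $l_n$ on $\gamma$.
Use $(s,t)$ as coordinates of the point $(\gamma(s),t)\in\R^n$.
If $\mu\le\nu$ and $l\ge\mu+\nu$, then the $i$-hooks of $\R^n$ cut the rectangle $[\mu,\nu]\times[0,l-\mu-\nu]$ into the arcs
$$(s,0)\to(s,l-\nu-s)\to(\nu,l-\nu-s),\qquad \mu\le s\le\min(\nu,l-\nu).$$
Each arc ends where $\Phi=0$, and the values of $\sigma$ at its two ends add up to $l$.
\end{lemma}
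\begin{proof}
On this surface $\Phi=\max(\nu-s,\,l-2s-t)$.
So the flow increases $t$ while $s+t<l-\nu$, and increases $s$ afterwards.
\end{proof}

\subsection{Divided difference operators along hooks}
\begin{defin}\label{d.main}
Let $P\subset\R^{n-1}$ be a convex polytope.
For $x\in P$, let $\sigma^-(x)$ and $\sigma^+(x)$ be the minimum and the maximum of $\sigma$ on the intersection of $P$ with the $i_n$-hook through $x$.
Put
$$\D_n(P)=\{(x,t)\in\R^n\ |\ x\in P,\ \ 0\le t\le l_n(x)-\sigma^-(x)-\sigma^+(x)\}.$$
Starting from $P_0=\{0\}$, define $P_n=\D_n(P_{n-1})$.
\end{defin}

Theorem \ref{t.main} will show that each $P_n$ is again a convex polytope.
Replacing $m$ by a positive multiple $qm$ replaces $P_n$ by $qP_n$.

We recall the operators of \cite{K} in this notation.
An {\em $i$-fiber} of $P$ is a nonempty subset obtained by fixing all coordinates of colors other than $i$.
A {\em box} is a product of segments $\Pi=\prod_p[\mu_p,\nu_p]$, where $\mu_p\le\nu_p$.
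A {\em parapolytope} is a polytope whose $i$-fibers are boxes for all $i$.
If $P\subset\R^{n-1}$ is a parapolytope and $i=i_n$, then $D_i$ replaces each $i$-fiber $\Pi$ by
\begin{equation}\label{e.K}
\Pi\times\Big[0,\ l_n-\sum_p(\mu_p+\nu_p)\Big],
\end{equation}
where a segment of negative length is understood as a virtual one.
As in \cite{F2}, we always expand along $x_n$.
For degenerate polytopes, \cite{K} may use another coordinate of the same color, which only renumbers the coordinates.

The functions used in \cite{K} have no constant terms.
A constant term $c$ in $l_n$ arises when $D_i$ is conjugated by the translation by $c\,\e_n/2$.
Hence iterating \eqref{e.K} gives an expression of the form that appears in \cite[Conjecture 4.1]{K}.
For a dominant weight $\l$, define $m(\l)$ by $m_k=\langle\l,\a_{i_k}^\vee\rangle$ if $k$ is the first position of its color, and $m_k=0$ otherwise.
The chain of \cite[Theorem 3.6]{K} is a translate of the one given by \eqref{e.K} for $m=m(-w_0\l)$.

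\subsection{Examples}
\begin{example}\label{e.box}
If all letters of $I$ are equal and $m\ge0$, then Lemma \ref{l.rect} shows by induction that $P_N=\prod[0,m_k]$, and that $\sigma^-+\sigma^+=\sum m_k$ on $P_N$.
By translation, every box $\Pi=\prod[\mu_p,\nu_p]$ acquires its {\em standard flow}, defined by the functions
$$\f_p^\Pi=\nu_p-x_p+\sum_{q<p}(\mu_q+\nu_q-2x_q),\qquad \Phi^\Pi=\max_p\f_p^\Pi.$$
For this flow, $\sigma^-+\sigma^+=\sum(\mu_p+\nu_p)$ on $\Pi$.
If $\Pi$ is not a point, then $\Phi^\Pi|_\Pi$ does not change when we delete a coordinate with $\mu_p=\nu_p$.
Indeed, such a $\f^\Pi_p$ is at most $\f^\Pi_{p-1}$ and $\f^\Pi_{p+1}$ on $\Pi$.
\end{example}

\begin{example}\label{e.SL4}
Take $G=SL_4$, $I=(1,2,3,2,1,2)$ and $m=m(\omega_1+\omega_2+\omega_3)$.
This is Fujita's example.
The polytope $P_4$ is given by $x\ge0$ and
$$x_1\le1,\quad x_2\le1+x_1,\quad x_3\le\min(x_2,1),\quad x_4\le1+x_1+x_3.$$
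Its $2$-fiber over $x_2=1$, $x_4=2$ is a triangle, so $D_2$ does not apply.
The $2$-hook through $x$ turns at the point $(x_1,x_3)=(c,x_2-c)$, where $c=\min(x_1,x_2-x_3)$.
Hence $\sigma^-=\max(c,x_4-1)$ and $\sigma^+=1+x_2-c$.
Since $l_5=1+x_2+x_4$, the last two steps give
$$0\le x_5\le\min(x_4,\,1+x_1,\,1+x_2-x_3),\qquad 0\le x_6\le\min(x_5,1).$$
The polytope $P_6$ has $64$ lattice points, in agreement with the Weyl dimension formula.
\end{example}

\section{Polytopes and Demazure characters}\label{s.Demazure}

\subsection{The main theorem}
Let $B\subset G$ be a Borel subgroup, $Q_i$ the minimal parabolic subgroups, and $e_i$, $f_i$ the Chevalley generators.
The Bott--Samelson variety is $R_I=(Q_{i_N}\times\ldots\times Q_{i_1})/B^N$.
Let $L_m$ be the line bundle on $R_I$ whose sections are the functions satisfying
$$g(p_Nb_N,\,b_N^{-1}p_{N-1}b_{N-1},\ldots,b_2^{-1}p_1b_1)=g(p_N,\ldots,p_1)\prod_k\omega_{i_k}(b_k)^{m_k}.$$
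Every line bundle on $R_I$ has this form, and the nef ones are those with $m\ge0$ (see \cite{LT}).
The bundle $L_{m(\l)}$ is pulled back from $G/B$.

Substituting $p_k=\exp(t_kf_{i_k})$, we identify $H^0(R_I,L_m)$ with a subspace $H_m$ of $\C[t_1,\ldots,t_N]$.
Let $v(g)\in\Z^N$ be the exponent of the lowest monomial of $g$, where we compare the powers of $t_N$, then those of $t_{N-1}$, and so on.
This is the valuation of \cite[Conjecture 4.1]{K}, defined by the flag $R_I\supset R_{(i_{N-1},\ldots,i_1)}\supset\ldots\supset R_\varnothing$.
Put $S_m=v(H_m\setminus0)$.
The {\em Okounkov body} of $L_m$ is the closure of $\bigcup_{q\ge1}\frac1qS_{qm}$.

\begin{thm}\label{t.main}
Let $I$ be any word and $m$ any vector in $\Z^N$.
\begin{enumerate}
\item[(a)] The set $P_N=\D_N\ldots\D_1(0)$ is a rational convex polytope (possibly empty), and $P_N\cap\Z^N=S_m$.
It is the Okounkov body of $L_m$.
\item[(b)] Let $i$ be any color that occurs in $I$.
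A nonempty intersection of $P_N$ with an $i$-hook is an arc that ends where $\Phi=0$.
The values $\sigma^\pm$ of $\sigma$ at the ends of the arc through $x$ are continuous functions of $x\in P_N$.
\item[(c)] If $m\ge0$, then $P_N\cap\{x_N=0\}=P_{N-1}$.
In other words, no segment of negative length occurs in Definition \ref{d.main}.
\end{enumerate}
\end{thm}

The proof is in Section \ref{s.BS}.
Put $\wt(x)=\sum x_k\a_{i_k}$.
The monomial $t^x$ has weight $\wt(x)-\sum m_k\omega_{i_k}$, and $H_m$ has a basis of weight vectors with distinct valuations.
If $I$ is a reduced decomposition of $w$, then $H_{m(\l)}$ is dual to the Demazure module $V_w(\l)$ \cite[Section 8.1]{Ku}.
This gives the following strengthening of \cite[Theorem 3.6]{K}.

\begin{cor}\label{c.char}
The character of $H^0(R_I,L_m)$ is
$$e^{-\sum m_k\omega_{i_k}}\sum_{x\in P_N\cap\Z^N}e^{\wt(x)}.$$
In particular, for every reduced decomposition $I$ of $w$ and $m=m(\l)$, the character of $V_w(\l)$ is the sum of $e^{\l-\wt(x)}$ over the lattice points of the convex polytope $P_N$.
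\end{cor}

\subsection{Parapolytopes}
\begin{thm}\label{t.compare}
Let $m\ge0$.
If all $i_N$-fibers of $P_{N-1}$ are boxes, then $\D_N(P_{N-1})$ is given by \eqref{e.K}.
Consequently, whenever $D_{i_N}\ldots D_{i_1}(0)$ is defined, it is a true convex polytope and equals the Okounkov body of $L_m$.
\end{thm}

Call an $i$-fiber $\Pi$ of $P_n$ {\em standard} if it is a box and $\Phi=\Phi^\Pi$ on $\Pi$.
The velocity of the flow is the only basis vector of color $i$ along which $\Phi$ drops at the rate exactly $1$.
By Theorem \ref{t.main}(b), the flow stays in $\Pi$ until $\Phi=0$.
Hence the hooks cut a standard fiber into the same arcs as its standard flow does.
So the theorem follows from Example \ref{e.box}, Theorem \ref{t.main} and the next lemma.

\begin{lemma}\label{l.standard}
Let $m\ge0$, and let $i$ occur among $i_1,\ldots,i_n$.
If all $i$-fibers of $P_n$ are boxes, then they are standard.
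\end{lemma}
\begin{proof}
By Theorem \ref{t.main}(c), the hypothesis also holds for $P_{n-1}$, so we may use induction.
If $i_n=i$, then the fibers of $P_n$ have the form \eqref{e.K}.
The last function $\f_p^\Pi$ of such a box is $\f_n$, so the box is standard.

Let $i_n\ne i$.
Fix all coordinates of colors other than $i$, except for $x_n=t$.
We get a decreasing family of boxes $\Pi_t$, $0\le t\le t_1$.
It is continuous, since it consists of slices of a polytope.
The function $\Phi$ and the flow do not depend on $t$.
The box $\Pi_0$ is standard by induction, and being standard is a closed condition.
It therefore suffices to show that if $\Pi=\Pi_t$ is standard, then so is $\Pi'=\Pi_{t'}$ for all $t'>t$ close to $t$.

If $\Pi$ is a point, then $\Pi'=\Pi$.
Otherwise, delete the coordinates that are constant on $\Pi$, and write $\Pi=\prod_{p=1}^d[\mu_p,\nu_p]$ with $\mu_p<\nu_p$, and $\Pi'=\prod[\mu'_p,\nu'_p]$.
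The flow on $\Pi'$ is the standard flow of $\Pi$.
We will prove that
$$\nu_1'=\nu_1,\qquad \mu_p'+\nu'_{p+1}=c_p:=\mu_p+\nu_{p+1}\quad(1\le p<d).$$
Then $\f_p^{\Pi'}=\f_p^\Pi$ for all $p$, as required.

We have $\f^\Pi_{q+1}-\f^\Pi_q=c_q-x_q-x_{q+1}$.
Near the vertex $(\nu_1,\ldots,\nu_d)$, the velocity is therefore $\e_1$, and $\Phi=\nu_1-x_1$.
So Theorem \ref{t.main}(b) gives $\nu_1'=\nu_1$.

Near the vertex $(\mu_1,\ldots,\mu_p,\nu_{p+1},\ldots,\nu_d)$ we have $\Phi>0$, and only $\f^\Pi_p$ and $\f^\Pi_{p+1}$ can be maximal.
There the velocity is $\e_{p+1}$ if $x_p+x_{p+1}<c_p$, and $\e_p$ otherwise.
Let $X$ be the corresponding vertex of $\Pi'$.
If $\mu'_p+\nu'_{p+1}<c_p$, then the flow leaves $\Pi'$ at $X$, contrary to Theorem \ref{t.main}(b).

If $\mu'_p+\nu'_{p+1}>c_p$, then the edge of $\Pi'$ going from $X$ in the direction $-\e_{p+1}$ crosses the hyperplane $x_p+x_{p+1}=c_p$ at an interior point $Y$ close to $X$.
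At the points strictly between $X$ and $Y$, the hooks enter $\Pi'$ through the facet $x_p=\mu_p'$, so $\sigma^-=\sigma$.
The hook through $Y$ arrives along the edge itself, so $\sigma^-(Y)<\sigma(Y)$.
This contradicts the continuity of $\sigma^-$.
\end{proof}

On a box of full dimension, each $\f_p^\Pi$ is maximal on a nonempty open set.
So for a standard fiber of full dimension the functions $\f_p^\Pi$ coincide with the functions $\f_k$ of its color.
Indexing the sides of the fiber by positions, we get
\begin{equation}\label{e.sides}
\nu_k=l_k\ \text{ if $k$ is the first position of its color},\qquad \mu_k+\nu_{k^+}=l_{k^+}-l_k.
\end{equation}

\subsection{Exceptional groups}
\begin{thm}\label{t.EF}
Let $G$ be of type $E_6$, $E_7$, $E_8$ or $F_4$.
Let $I$ be any reduced decomposition of $w_0$, and let $m=m(\l)$ for a regular dominant weight $\l$.
Then $P_{N-1}$ is not a parapolytope.
Hence the construction of \cite[Theorem 3.6]{K} leaves the domain of its operators before the last step.
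\end{thm}

Together with the decompositions listed in \cite[Example 3]{F2}, this shows that the simple types in which that construction can be carried out for a regular weight are exactly $A$, $B$, $C$, $D$ and $G_2$.

\begin{proof}
Suppose that $P_{N-1}$ is a parapolytope.
Put
$$w_k=s_{i_k}\cdots s_{i_1},\quad r_k=\langle w_{k-1}\l,\a_{i_k}^\vee\rangle>0,\quad X_k=(r_1,\ldots,r_k,0,\ldots,0).$$
Then $\f_h(X_k)=0$ for $h\le k$, so $X_k\in P_k$ by Lemma \ref{l.sections} and Theorem \ref{t.main}.
In particular, $\dim P_n=n$.
If $k^+$ exists, put
$$\beta_k=\f_k-\f_{k^+}=x_k+x_{k^+}+\sum_{k<h<k^+}a_{i_ki_h}x_h.$$
If $k$ is the last position of its color, use the same formula with $k^+=N+1$ and $x_{N+1}=0$.

By a {\em facet} we mean an affine function $\phi=\mathrm{const}+\sum\phi_kx_k$, defined up to a positive factor, that is nonnegative on the polytope and vanishes on a face of codimension one.
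The polytope $P_n$ is a parapolytope if and only if each facet involves at most one variable of each color.
In that case, the facets with $\phi_k>0$ and $\phi_k<0$ correspond to the linear pieces of $\mu_k$ and $\nu_k$, respectively.
So \eqref{e.sides} gives the following rules.
\begin{enumerate}
\item[(R1)] Let $k^+\le n$, and let $\phi$ be a facet.
If $\phi_k>0$, then $\phi-\phi_k\beta_k$ is a facet.
If $\phi_{k^+}<0$, then $\phi-\phi_{k^+}\beta_k$ is a facet.
\item[(R2)] If $k$ is the first position of its color, then $\f_k$ is the only facet with $\phi_k<0$.
\end{enumerate}

{\em Step 1.} The following rule holds for $P_N$, whether or not it is a parapolytope.
\begin{enumerate}
\item[(R3)] Let $k$ be the last position of its color.
A facet $\psi$ with $\psi_k>0$ and $\psi_h\ge0$ for all $h\prec k$ is proportional to $\beta_k$.
\end{enumerate}
To see this, append the letter $i_{N+1}=i_k$ with $m_{N+1}=0$.
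This does not change the spaces of sections, since they are already $G$-modules.
Hence $P_{N+1}=P_N$, that is, $\sigma^-+\sigma^+=l_{N+1}$.
As $\Phi=\sigma^+-\sigma$, on $P_N$ we get
$$\max_{h\preceq k}(\f_h-\f_{N+1})=\sigma-\sigma^-\ge0.$$
Near $X_{k-1}$ the left side equals $\beta_k$, and $\beta_k(X_{k-1})=0$.
By convexity, $\beta_k\ge0$ on all of $P_N$.
It follows that $\beta_k=0$ at the initial points of the arcs.
The function $\psi-\psi_k\beta_k$ is nonnegative at these points and does not decrease along hooks, so it is nonnegative on $P_N$.
Thus $\beta_k$ vanishes on the face $\psi=0$, which proves (R3).

{\em Step 2. Between two consecutive positions of one color, every neighboring color of the Dynkin diagram occurs.}
Take a counterexample $(k,k^+)$ with the smallest $k^+$.
Put $i=i_k$, and let $j$ be a missing neighbor of $i$.

We first show that $w_k^{-1}\a_j>0$.
Orient each edge of the Dynkin diagram away from the letter that occurs earlier in $I$.
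At the times $q=1,2,\ldots$, reverse all arrows at $i_q$.
By minimality, for $q<k^+$ this turns a source into a sink.
Let $\E_q$ be the Euler form at the time $q$.
That is, $\E_q(\a_{i'},\a_{j'})$ equals $(\a_{i'},\a_{j'})$ if $i'\to j'$, equals $(\a_{i'},\a_{i'})/2$ if $i'=j'$, and is zero otherwise.
A direct check gives
\begin{equation}\label{e.Euler}
\E_q(s_{i_q}\xi,s_{i_q}\eta)=\E_{q-1}(\xi,\eta).
\end{equation}
If $w_k^{-1}\a_j<0$, then $w_k^{-1}\a_j=w_q^{-1}\a_{i_q}$ for some $q\le k$.
Put $\eta=w_{k^+-1}^{-1}\a_i$.
The root $w_q\eta$ is positive because $I$ is reduced, and $i_q$ is a sink at the time $q$.
Hence
$$\E_k(\a_j,w_k\eta)=\E_q(\a_{i_q},w_q\eta)\ge0.$$
But the positive root $w_k\eta$ involves $\a_i$ and not $\a_j$, and $j\to i$ at the time $k$.
So the left side is negative, a contradiction.

It follows that $w_0w_k^{-1}=s_{i_N}\cdots s_{i_{k+1}}$ sends $\a_j$ to a negative root.
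Thus $j$ occurs after $k$; let $p>k^+$ be the first such position.
If $p=N$, then $s_{i_{N-1}}\cdots s_{i_{k+1}}$ fixes $\a_j$.
This is impossible, since this element involves $s_i$, whereas the stabilizer of $\a_j$ in $\langle s_{i'}\,|\,i'\ne j\rangle$ is generated by the simple reflections that fix $\a_j$.
Hence $p\le N-1$.

If $p$ is the first position of color $j$, then the facet $\f_p$ of $P_{N-1}$ involves both $x_k$ and $x_{k^+}$, which is forbidden.
So $h=p^-$ exists, and $h<k$.
Let $\phi$ be a facet of $P_{N-1}$ with $\phi_h=1$.
The facet $\phi-\beta_h$ cannot involve both $x_k$ and $x_{k^+}$, so $\phi_k=a_{ji}$ or $\phi_{k^+}=a_{ji}$.
In the second case, the facet $\phi-\phi_{k^+}\beta_k$ would violate this same alternative.
Therefore $\phi_k=a_{ji}$ for all such $\phi$.

Put $c=-a_{ji}r_k>0$.
Then $\phi(X_{k-1}-c\,\e_h)=\phi(X_k)\ge0$ for all facets with $\phi_h>0$.
The other facets do not decrease from $X_{k-1}$ to $X_{k-1}-c\,\e_h$, so the latter point lies in $P_{N-1}$.
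By Corollary \ref{c.char}, $w_{k-1}\l+c\a_j$ is a weight of $V(\l)$.
Its length is at most that of $\l$, so
$$0\ge\langle w_{k-1}\l,\a_j^\vee\rangle+c=\langle w_k\l,\a_j^\vee\rangle.$$
This contradicts $w_k^{-1}\a_j>0$ and completes Step 2.
Thus neighboring letters alternate in $I$, and \eqref{e.Euler} holds for all $q\le N$.

{\em Step 3. The polytope $P_N$ is a parapolytope.}
Put $h=N^-$.
This position exists because $w_{N-1}$ lies in no proper standard parabolic subgroup.
By Theorem \ref{t.compare} and \eqref{e.sides}, $P_N$ is cut out by the facets of $P_{N-1}$, by $x_N$, and by the functions $\psi=\phi-\beta_h$, where $\phi$ is a facet of $P_{N-1}$ with $\phi_h=1$.

Suppose that $\psi$ involves two variables of color $i$.
Then $i$ is a neighbor of $i_N$, and $\phi_p\ne0$ for a position $p<h$ of color $i$.
If $\phi_p<0$, then $p^-$ exists by (R2), and the facet $\phi-\phi_p\beta_{p^-}$ of $P_{N-1}$ involves two variables of color $i_N$.
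Hence $\phi_p>0$.
So the coefficients of $\psi$ of color $i$ are nonnegative, and they are positive at $p$ and at the last position of color $i$.
By (R3), $\psi$ is not a facet.

{\em Step 4.}
Attach to a facet $\phi$ of $P_N$ the coweight $\xi(\phi)=\sum\phi_k\omega_{i_k}^\vee$.
By alternation, $\xi(\beta_k)=\a_{i_k}^\vee$ when $k^+\le N$.
So the moves (R1) act on $\xi(\phi)$ by simple reflections.

The coweight $\xi(\phi)$ cannot have positive coordinates at two neighboring vertices.
Indeed, let $\phi_k,\phi_p>0$, where $k<p$ have neighboring colors.
Then $p^+\le N$ by (R3), and the facet $\phi-\phi_p\beta_p$ involves two variables of color $i_k$.

In our four types, the highest root $\theta$ of the dual root system is $\omega_i^\vee$ for an end vertex $i$ of the diagram.
Let $j$ be the neighbor of $i$.
The Weyl orbit of $\theta$ contains the sum $\zeta$ of two neighboring long simple coroots, and $\zeta$ has coordinates $1$ at these two vertices.
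It remains to find a facet with the coweight $\zeta$.

Suppose that $j$ occurs before the first position $k$ of color $i$.
Then $\xi(\f_k)=s_i\theta$.
One passes from $s_i\theta$ to $\zeta$ by simple reflections, each made at a positive coordinate.
The moves (R1) preserve the nonzero constant term of $\f_k$.
By (R3), a positive coefficient therefore never appears at a last position, and all these reflections lift to moves.

Suppose instead that $i$ occurs before $j$.
Since $-w_0$ fixes $\a_i$ and $\a_j$, formula \eqref{e.Euler} shows that $i\to j$ at the time $N$ as well.
So $j$ occurs after the last position $k$ of color $i$.
By (R3) and boundedness, $\beta_k$ is a facet, and $\xi(\beta_k)=-s_i\theta$.
One passes from $-s_i\theta$ to $\zeta$ by simple reflections made at negative coordinates.
The constant term now stays zero, so all of them lift to moves by (R2).
In both cases we reach a contradiction.
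\end{proof}

\section{Bott--Samelson varieties}\label{s.BS}
We now prove Theorem \ref{t.main}.
Put $I'=(i_{N-1},\ldots,i_1)$ and $m'=(m_1,\ldots,m_{N-1})$.

\subsection{Sections of line bundles}
Define operators $E_k$ on Laurent polynomials by
$$E_k(t^x)=\sum_{h\preceq k}\f_h(x)\,t_ht^x.$$

\begin{lemma}\label{l.sections}
The space $H_m$ consists of the polynomials on which all of $E_1,\ldots,E_N$ act nilpotently.
For $i=i_N$, the generators $e_i$ and $f_i$ act on $H_m$ as $-E_N$ and $-\partial/\partial t_N$.
\end{lemma}
\begin{proof}
We show at the same time that every $e_j$ acts as $-E_k$, where $k$ is the last position of color $j$ (and as zero if there is none).
The space $H_m$ is induced from the $B$-module $M=H_{m'}\otimes\C_{-m_N\omega_i}$ to $Q_i$.
Sections over the affine chart of $Q_i/B=\P^1$ form the module $\C[t_N]\otimes M$.
On this module, $e_j$ with $j\ne i$ acts through $M$, since $[e_j,f_i]=0$.
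A computation in $SL_2$ gives
$$f_i=-\partial/\partial t_N,\qquad e_i=t_N^2\,\partial/\partial t_N+t_N\,\a_i^\vee|_M+e_i|_M.$$
By induction and \eqref{e.phi}, the last operator is $-E_N$.

An element of $\C[t_N]\otimes M$ is a global section if and only if it generates a finite-dimensional $\mathfrak{sl}_2$-module; the ``if'' part is Frobenius reciprocity.
This happens exactly when $E_N$ is nilpotent on it.
Since $E_1,\ldots,E_{N-1}$ commute with multiplication by $t_N$, the lemma follows by induction.
\end{proof}

For $y\in\Z^N$, define $\delta(y)\in\Z^N$ by
$$\delta_k(y)=y_k+y_{k^-}+\sum_{k^-<h<k}a_{i_ki_h}y_h,$$
where $k^-=0$ and $y_0=0$ if $k$ is the first position of its color.
The substitution $(x,m)\mapsto(x+y,m+\delta(y))$ preserves all $\f_k$.
Hence
\begin{equation}\label{e.shift}
\text{if $g\in H_m$ and $t^yg$ is a polynomial, then $t^yg\in H_{m+\delta(y)}$.}
\end{equation}
The map $\delta$ is unitriangular, and $\delta(\e_N)=\e_N$.
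Note also that $1\in H_{\e_k}$: this section is the highest matrix coefficient of $p_N\cdots p_k$ in $V(\omega_{i_k})$.
So $H_m\subset H_{\tilde m}$ whenever $m\le\tilde m$.

\subsection{A basis of sections}
For each $k$, add to the Dynkin diagram a new vertex $\hat k$, joined by a simple edge to $i_k$ only.
The new Cartan matrix is symmetrizable; let $\hat G$ be its Kac--Moody group.
The word
$$\hat I=(i_N,\hat N,\ldots,i_1,\hat1)$$
is reduced.
Indeed, apply its reflections successively to $\sum\Lambda_k\omega_{\hat k}$, where $0\ll\Lambda_1\ll\ldots\ll\Lambda_N$.
Each reflection then meets a weight that pairs positively with its coroot.

Let $A$ be the coordinate ring of the negative unipotent subgroup of $\hat G$, and let $\B\subset A$ be the dual canonical basis, identified with the crystal $B(\infty)$.
For a dominant weight $\Lambda$, matrix coefficients embed the restricted dual $V(\Lambda)^*$ in $A$.
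For a reduced word $J$ of an element $w$, let $\rho_J$ be the map from $A$ to a polynomial ring given by evaluation on the product of the one-parameter subgroups $\exp(\C f_j)$ along $J$.
We use the following known facts.
\begin{enumerate}
\item[(B1)] The set $\B\cap V(\Lambda)^*$ is a basis of $V(\Lambda)^*$ with the crystal $B(\Lambda)$.
For $b$ in this set, the elements $\tilde e_jb$ and $\tilde f_jb$, if nonzero, occur in the expansions of $f_jb$ and $e_jb$, respectively.
For $b\in\B$, the highest nonzero divided derivative of $b$ along $f_j$ belongs to $\B$.
It is $\tilde e_j^{\max}b$ for the left derivative and $(\tilde e_j^*)^{\max}b$ for the right one (see \cite[Section 5]{Ka1} and \cite{Ka2}).
\item[(B2)] We have $\rho_J(b)\ne0$ exactly when $b$ lies in the Demazure crystal $B_w(\infty)$.
These polynomials are linearly independent.
If $j$ is the leftmost letter of $J$, then $B_w(\infty)\cup\{0\}$ is stable under $\tilde e_j$ and $\tilde f_j$ \cite[Section 3.2]{Ka2}.
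\item[(B3)] Let $\Psi$ be the Kashiwara embedding of $B(\infty)$ for an infinite extension of $J$ to the left.
For $b\in B_w(\infty)$, the sequence $\Psi(b)$ is supported on $J$ \cite{N}.
It is the exponent of the highest monomial of $\rho_J(b)$ in the lexicographic order that starts from the rightmost variable.
The latter is the observation of \cite{FN}; it follows by applying (B1) to the successive right derivatives.
\item[(B4)] Let $\Delta_\Lambda\in\B\cap V(\Lambda)^*$ be dual to the extremal vector of weight $w\Lambda$.
For each $b\in B_w(\infty)$, there is $b'\in B_w(\infty)$ with $\rho_J(\Delta_\Lambda)\rho_J(b)=\rho_J(b')$ \cite[Section 4]{KO}.
\item[(B5)] The space $\rho_J(V(\Lambda)^*)$ is the full space of sections of $L_{m(\Lambda)}$ on $R_J$ \cite[Section 8.1]{Ku}.
\end{enumerate}

Put $\rho=\rho_{\hat I}$.
We use the variable $t_k$ for the letter $i_k$, and $z_k$ for $\hat k$.
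Each $\rho(b)$ is homogeneous in every $z_k$.

Let $m\ge0$ and $\Lambda=\sum m_k\omega_{\hat k}$, and apply Lemma \ref{l.sections} to $\hat I$.
On polynomials of degree $m$ in $z$, the operators attached to the old letters are our $E_k$.
The operator attached to $\hat k$ multiplies $t^xz^{\tilde m}$ by $(m_k+\sum_{h\prec k}x_h-\tilde m_k)z_k$, so it is nilpotent on all such polynomials.
Hence, by (B5),
\begin{equation}\label{e.thick}
\text{the part of degree $m$ in $z$ of $\rho(V(\Lambda)^*)$ is $z^mH_m$.}
\end{equation}

For any dominant $\Lambda$, the polynomial $\rho(\Delta_\Lambda)$ is a monomial.
Its exponent at a letter is the pairing of the coroot of that letter with the image of $\Lambda$ under the preceding reflections.
Let $K$ be the group generated by these monomials.
The exponents are linear in $\Lambda$, so the same recipe gives an element of $K$ for every integral $\Lambda$.
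In particular, $K$ contains
\begin{itemize}
\item $t^yz^{\delta(y)}$ for every $y\in\Z^N$ (take $\Lambda=\sum_k(\delta_k(y)-\sum_{h\prec k}y_h)\omega_{\hat k}$);
\item $z_k$ if $k$ is the first position of its color (take $\Lambda=\omega_{\hat k}-\omega_{i_k}$).
\end{itemize}

Let $\Theta$ be the set of all nonzero products $u\rho(b)$, where $u\in K$ and $b\in\B$.
By (B4), a single element of $K$ moves any given finite subset of $\Theta$ into $\rho(\B)$.
So $\Theta$ is linearly independent by (B2).
In particular, the expansion in $\Theta$ of an element of $\rho(A)$ involves only elements of $\rho(\B)$.
Put
$$\Theta_m=\{g\in H_m\ |\ z^mg\in\Theta\}.$$

\begin{lemma}\label{l.move}
For every $m\in\Z^N$ and every position $k$, there are $y\ge0$ with $y_k=0$ and $\tilde m\ge0$ such that $t^yz^{\tilde m-m}\in K$ and $t^yH_m\subset H_{\tilde m}$.
\end{lemma}
\begin{proof}
Take $y_h=C^{|h-k|}-1$.
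Let $h$ not be the first position of its color.
On the interval $[h^-,h]$, the distance to $k$ is maximal only at endpoints, so $\delta_h(y)\to+\infty$ as $C\to\infty$.
For large $C$, the vector $m+\delta(y)$ can therefore be negative only at first positions.
Increase these entries to get $\tilde m\ge0$, and use \eqref{e.shift}.
\end{proof}

\begin{lemma}\label{l.basis}
For every $m\in\Z^N$, the set $\Theta_m$ is a basis of $H_m$.
\end{lemma}
\begin{proof}
For $m\ge0$, this follows from \eqref{e.thick} and (B1).
In general, choose $y\ge0$ with $m+\delta(y)\ge0$, and expand $t^yg$ for $g\in H_m$.
We get $g=\sum c_pg_p$, where $c_p\ne0$ and the $z^mg_p$ are distinct elements of $\Theta$.
All $E_k$ are nilpotent on the Laurent polynomials $g_p$.

Now fix $k$, and take $y$ and $\tilde m$ from Lemma \ref{l.move}.
Then $z^{\tilde m}t^yg\in\rho(A)$, so each $z^{\tilde m}t^yg_p$ lies in $\rho(\B)$ and is a polynomial.
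Since $y_k=0$, no negative power of $t_k$ occurs in $g_p$.
This holds for all $k$, so $g_p\in H_m$ by Lemma \ref{l.sections}.
\end{proof}

Let $v'(g)$ be the exponent of the highest monomial of $g$, where we compare the powers of $t_1$, then those of $t_2$, and so on.

\begin{lemma}\label{l.val}
If $g\in\Theta_m$, then $v(g)=v'(g)$.
\end{lemma}
\begin{proof}
We use induction on the length of the word, keeping $\hat G$ fixed.
The claim is unaffected by multiplication by monomials.
Dividing $z^mg$ by a power of $t_Nz_N\in K$ and applying Lemma \ref{l.move} with $k=N$, we may assume that $m\ge0$, that $z^mg=\rho(b)$, and that $g'=g|_{t_N=0}$ is nonzero.
Then $v(g)=(v(g'),0)$.

By (B2), $b$ lies in the Demazure crystal of the word $\hat I$ with its leftmost letter removed.
By (B3), the last coordinate of $v'(g)$ is therefore zero, so $v'(g)=(v'(g'),0)$.

The highest nonzero divided left derivative $b'$ of $b$ along $f_{\hat N}$ has order $m_N$, and $\rho_{\hat I'}(b')=z^{m'}g'$.
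By (B1), $g'\in\Theta_{m'}$, and the induction hypothesis applies.
\end{proof}

Since $\Psi$ is injective, $v$ takes distinct values on $\Theta_m$.
Hence $S_m=v(\Theta_m)$.

\begin{prop}\label{p.strings}
Fix $m'$, and let $m_N$ be sufficiently large.
Consider the flow of color $i=i_N$, and let $x\in S_m$.
If $\Phi(x)>0$, then $F_1(x)\in S_m$.
If $x_N>0$, then $F_{-1}(x)\in S_m$.
\end{prop}
\begin{proof}
As $m_N$ is large, there is $y\ge0$ with $y_N=0$ and $\tilde m=m+\delta(y)\ge0$.
The subspace $z^{\tilde m}t^yH_m$ of $z^{\tilde m}H_{\tilde m}$ is stable under $E_N$ and $\partial/\partial t_N$, that is, under $e_i$ and $f_i$.
By Lemma \ref{l.basis} and \eqref{e.thick}, it is spanned by the $\rho(b)$ for $b$ in a subset $Z$ of the Demazure crystal in $B(\Lambda)$, where $\Lambda=\sum\tilde m_k\omega_{\hat k}$.
By (B1) and (B2), the set $Z\cup\{0\}$ is stable under $\tilde e_i$ and $\tilde f_i$.
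By (B3) and Lemma \ref{l.val}, $\Psi(Z)$ consists of the exponents of the monomials $t^{x+y}z^{\tilde m}$ with $x\in S_m$.

Let $b\in Z$ correspond to $x$.
The formulas of \cite[Section 2.4]{NZ} for the crystal structure on the image of $\Psi$ read as follows in our notation.
The operator $\tilde f_i$ can be applied to $b$ exactly $\Phi(x)$ times, and $\tilde e_i$ exactly $\Phi(x)-\f_N(x)+x_N\ge x_N$ times.
When applicable, $\tilde f_i$ adds $\e_k$ for the smallest $k\preceq N$ with $\f_k(x)=\Phi(x)$, and $\tilde e_i$ subtracts $\e_k$ for the largest such $k$.
Positions beyond $\hat I$ do not interfere, since the corresponding functions there equal $\f_N(x)-x_N$.
Thus $\tilde f_i$ and $\tilde e_i$ act as $F_1$ and $F_{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}
We prove (a) by induction on $N$, for all $m$ at once.
Put $i=i_N$.
Since $H_m\subset\C[t_N]\otimes H_{m'}$, we have $S_m\subset S_{m'}\times\Z_{\ge0}$.

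Suppose first that $i$ does not occur in $I'$.
Then $E_N$ is nilpotent on a polynomial exactly when $x_N\le l_N(x)$ for all its monomials $t^x$.
The function $l_N$ is constant on the monomials of each weight vector of $H_{m'}$.
So $S_m$ is the set of all $(x,t)\in S_{m'}\times\Z$ with $0\le t\le l_N(x)$, and (a) follows.
From now on, let $i$ occur in $I'$.

{\em Lattice points.}
Let $\gamma$ be an $i$-hook in $\R^{N-1}$ that meets $S_{m'}$.
We use the notation $\nu$, $l$, $(s,t)$ of Lemma \ref{l.rect}.
The lattice points of $\gamma$ are the $\gamma(s)$ with $s\in\Z$, and $\nu,l\in\Z$.
On $P_{N-1}$ we have $\f_k\ge0$ for the first position $k$ of color $i$, and hence $\Phi\ge0$.
So $\gamma(s)\in S_{m'}$ implies $s\le\nu$.
Let $\mu$ be the smallest such $s$.
We claim that
\begin{equation}\label{e.claim}
\begin{aligned}
\gamma(s)\in S_{m'}&\iff\mu\le s\le\nu,\\
(\gamma(s),t)\in S_m&\iff\mu\le s\le\nu,\ \ 0\le t\le l-\mu-\nu
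\end{aligned}
\end{equation}
for all integers $s$ and $t$.

By \eqref{e.shift}, for $t\ge0$ we have $(x,t)\in S_m$ if and only if $(x,t+1)\in S_{m+\e_N}$.
Passing to $m+\e_N$ increases $l$ by $1$ and does not change $\gamma$, $\mu$ or $\nu$.
So we may assume that $m_N$ is large.
Then $l\ge2\nu$, and Proposition \ref{p.strings} applies.
Moreover, the direct image of $L_m$ on $Q_i/B=\P^1$ is globally generated, since increasing $m_N$ by $1$ twists it by $\mathcal O(1)$.
Hence $S_{m'}\times\{0\}\subset S_m$.

By Proposition \ref{p.strings}, $S_m$ contains the lattice points of the arc of Lemma \ref{l.rect} that starts at $(\mu,0)$.
Projecting this arc to $S_{m'}$, we get the first line of \eqref{e.claim}.
The same proposition now shows that $S_m$ contains the lattice points of the arcs starting at $(s,0)$ for all integers $s\in[\mu,\nu]$.
These are all the lattice points of the rectangle.
Conversely, any point of $S_m$ over $\gamma$ has $s\le\nu$, and it can be moved backwards inside the finite set $S_m$ until $t=0$.
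So it lies on one of these arcs.
This proves \eqref{e.claim}.

{\em Real points.}
In this paragraph, $\Phi$ and $F_\tau$ refer to $\R^{N-1}$.
Apply the first line of \eqref{e.claim} to all multiples of $m'$.
We get $F_\tau(x)\in P_{N-1}$ for all rational $x\in P_{N-1}$ and rational $\tau\in[0,\Phi(x)]$.
By continuity, this holds for real $x$ and $\tau$ as well.
Hence every $i$-hook that meets $P_{N-1}$ meets it in an arc ending where $\Phi=0$.

For the hook in \eqref{e.claim}, we thus have $\sigma^+=\nu$ and $\lceil\sigma^-\rceil=\mu$.
Since $l$ and $\nu$ are integers, \eqref{e.claim} says that $P_N\cap\Z^N=S_m$.
Furthermore, $(x,t)\in P_N$ if and only if
$$x\in P_{N-1},\quad t\ge0,\quad F_\tau(x)\in P_{N-1}\ \text{ for }\ \tau=\min\big(0,\,\f_N(x,t)-\Phi(x)\big).$$
Indeed, $\f_N-\Phi=l_N-\sigma^+-\sigma-t$, so the last condition means that $l_N-\sigma^+-t\ge\sigma^-$.
As the flow is continuous and piecewise linear, the bounded set $P_N$ is a finite union of rational polytopes.

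{\em Convexity.}
If $X$ and $Y$ are rational points of $P_N$, then $qX,qY\in S_{qm}$ for some $q$.
Multiplying sections, we get $q(X+Y)\in S_{2qm}$, so $(X+Y)/2\in P_N$.
The set $P_N$ is closed and its rational points are dense in it.
Hence it is convex, and so it is a rational convex polytope.
Its rational points form the set $\bigcup_q\frac1qS_{qm}$, so it is the Okounkov body.
This proves (a).

To prove (b), append the letter $i_{N+1}=i$ with $m_{N+1}$ large.
The statement about arcs was obtained above in the induction step for this longer word.
It shows that $\sigma^+=\sigma+\Phi$ is continuous.
The graph of $l_{N+1}-\sigma^--\sigma^+$ over $P_N$ is the upper boundary of the polytope $P_{N+1}$.
So this function is continuous, and hence so is $\sigma^-$.

To prove (c), apply \eqref{e.thick} to $\hat I$ and to $\hat I'$ with the same weight $\Lambda=\sum_{k<N}m_k\omega_{\hat k}$.
We see that the restriction to $t_N=0$ maps $H_{(m',0)}\subset H_m$ onto $H_{m'}$.
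Thus $S_{m'}\times\{0\}\subset S_m$.
The same holds for all multiples of $m$, so $P_{N-1}\times\{0\}\subset P_N$.
\qed

\end{document}
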